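# Optimal residual test for stellar microlensing in strongly lensed gravitational wave signals

Claude

*Autonomous unpublished manuscript*

## Abstract

Stars in a lens galaxy distort each image of a strongly lensed gravitational wave. These distortions can be sought in the residuals of a strong-lensing fit, but the highest efficiency that such a search can reach has been unknown. We determine it in the limit of loud signals and weak diffraction, starting from the full diffraction integral of a Poisson field of stars and remnants. We construct a residual test that no other analysis of the data outperforms in this limit, for any image type and microlens mass function. For faint distortions it reduces to an integral of the squared residual matched-filter output divided by the squared time delay. For a single minimum image this integral contains no lens parameter. For light stars we obtain the exact exponent of the miss probability, which is linear in the signal-to-noise ratio, whereas a test using a fixed number of modes improves only as a power law. The new test is strictly more efficient than the inter-detector cross-correlation test. In a solvable example it identifies at least 30% and 48% of events where cross-correlation identifies at most 12% and 22%.

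## 1. Introduction

A gravitational wave (GW) that passes a galaxy can reach us as several images with a common frequency evolution. Each image also crosses its own field of stars and remnants. Diffraction by these objects gives the image a frequency-dependent modulation (Takahashi & Nakamura 2003; Diego et al. 2019; Mishra et al. 2021). A field contains far too many objects to be sampled in parameter estimation.

Seo et al. (2025) avoided this cost with a residual test, adapting the cross-correlation method of Chakraborty & Mukherjee (2024). They fit two images with strong-lensing templates and correlate the residuals of two detectors through a statistic $\Lambda$. It identifies 11% (21.5%) of their simulated population at O4 (O5) sensitivity.

Later methods use more information about the distortion. Su et al. (2025) train a neural network on simulated fields. Zumalacárregui & Shan (2026) compress simulated minimum images into a reduced basis. Roy & Janquart (2026) and Wadekar et al. (2026) search for one delayed copy of the template, and Chan & Li (2026) compare the residual power before and after a trigger.

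On the analytic side, the variance of the distortion is known in the Born approximation (Oguri & Takahashi 2020, 2022), and post-Born terms have been studied by Mizuno & Suyama (2023). Zumalacárregui (2024) describes compact lenses as a Poisson train of echoes. The closest work to ours is Choi, Urrutia & Zumalacárregui (2026), on line-of-sight dark matter halos. They split the Born distortion into Gaussian and Poisson parts, project out the binary parameters, and test the eigenmodes of the Gaussian part. The Gaussian special case of our test has that form.

We are not aware of an earlier result that gives the best attainable efficiency for a stellar field. Here we derive it, including remnants and saddle images, together with a test that attains it. All results are analytic.

Section 2 describes the lens and the data, and Sec. 3 defines the test. In Sec. 4 we prove its optimality, find its miss probability for strong distortions, and compare it with $\Lambda$. Section 5 discusses the scope of the results. The diffraction calculations are in the appendices.

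## 2. Analysis of lensed gravitational waves

### 2.1. Lensing by a stellar field

We scale the lens-plane coordinate $x$ so that the geometrical delay is $|x|^2/2$. An object of redshifted mass $M_z$ has $m=4GM_z/c^3$. Near a macroimage with convergence $\kappa$ and shear $\gamma$, the time delay is

$$
t(x)=\tfrac12x\cdot Ax-\psi(x),\qquad A=\mathrm{diag}(1-\kappa+\gamma,\,1-\kappa-\gamma),
$$

where $\mu=1/\det A$ is finite and

$$
\psi(x)=\sum_i m_i\,\ell_R(x-z_i)-\text{mean},\qquad \ell_R(x)=-K_0(|x|/R).
$$

The positions $z_i$ form a Poisson process of density $n_*$, and the masses are independent draws from a mass function. For $|x|\ll R$, $\ell_R$ is the point-mass potential $\ln|x|$ plus a constant. The screening at $R$ plays the role of the usual negative mass sheet and drops out of the results. We write $\kappa_*=\pi n_*\langle m\rangle$ and $m_{\rm eff}=\langle m^2\rangle/\langle m\rangle$.

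With $\omega=2\pi f$, the amplification factor is

$$
F(\omega)=\frac{\omega}{2\pi i}\int e^{i\omega t(x)}\,d^2x\equiv F_0\,e^{-i\omega\psi(0)}\,Y(\omega). \tag{1}
$$

Here $F_0$ contains the macro-magnification and Morse phase, and the next factor is a shift of the arrival time. Both belong to the strong-lensing template. The factor $Y$ is the microlensing distortion. Its first-order part is the compensated Poisson sum

$$
X(\omega)=\sum_i m_iG(\omega,z_i)-\text{mean},\qquad
G(\omega,z)=\frac{i\omega}{2\pi}\int\big(\chi_\omega(k)-1\big)e^{-ik\cdot z}\frac{d^2k}{k^2}, \tag{2}
$$

where $\chi_\omega(k)=\exp(-ik\cdot A^{-1}k/2\omega)$.

Let $\rho$ set the signal-to-noise ratio (SNR). Detection is neither trivial nor hopeless when $Y-1$ is of order $1/\rho$. We therefore take $\rho\to\infty$ at fixed frequencies and fixed $A$, under three conditions:

- **(S1)** $\rho m$ is bounded.
- **(S2)** The measure $\nu_\rho(d\zeta)=n_*\zeta^2\,\mathrm{Prob}(\rho m\in d\zeta)$ converges weakly to a finite measure $\nu$.
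- **(S3)** $R\to\infty$ with $\ln R=o(\rho)$.

Weight of $\nu$ at $\zeta=0$ describes stars too light to be seen individually. Weight at $\zeta>0$ describes remnants. We call a field *light* if $\nu$ is concentrated at zero. For orientation, at $\rho=20$ and 100 Hz, $\rho\omega m\approx0.25$ for $M_z=1\,M_\odot$ and $2.5$ for $10\,M_\odot$.

**Lemma 1** (Appendix A). *Under (S1)–(S3), $\rho^2E|Y-1-X|^2\to0$. Jointly at any finite set of frequencies, $\rho(Y-1)$ converges in distribution to a centered process $\xi$. It is the sum of a Gaussian part from $\nu(\{0\})$ and an independent compensated Poisson sum $\sum_i\zeta_iG(\omega,z_i)$ with intensity $\zeta^{-2}\nu(d\zeta)\,d^2z$ on $\zeta>0$. Its covariance is the limit of that of $\rho X$.*

The mass function enters the second moments only through $m_{\rm eff}$. With $e_\vartheta=(\cos\vartheta,\sin\vartheta)$, define

$$
g_\pm=\frac1{2\pi}\int_0^{2\pi}\max(\pm e_\vartheta\cdot A^{-1}e_\vartheta,0)\,d\vartheta,\qquad
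D_\pm=\tfrac12\kappa_*m_{\rm eff}\,g_\pm .
$$

A minimum has $g_+=\mu(1-\kappa)$ and $g_-=0$. At a saddle both are positive.

**Lemma 2** (Appendix B). *The real and imaginary parts of $X$ have the same joint second moments as those of*

$$
\int_{-\infty}^\infty\big(e^{i\omega t}-1\big)\frac{\sqrt{D_{\mathrm{sgn}\,t}}}{|t|}\,d\mathcal B(t), \tag{3}
$$

*where $\mathcal B$ is a real Brownian motion. In particular, $\mathrm{Re}\,X$ and $\mathrm{Im}\,X$ each have covariance $\pi^2(D_++D_-)\min(f,f')$.*

### 2.2. Data model and joint parameter estimation

The data $d$ consist of finitely many frequency bins for each detector and each image $j$. We use the inner product $\langle a,b\rangle=4\,\mathrm{Re}\sum ab^*\Delta f/S_n$, in which stationary Gaussian noise $n$ is a standard normal vector.

The strong-lensing templates are $h_\theta=\rho\hat h_\theta$. We assume that the $\hat h_\theta$ form a smooth embedded manifold of dimension $p$, and that $\theta$ includes a free amplitude and arrival time for each image. The hypotheses are

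$$
\mathcal H_{\rm SL}:\ d_j=h_{\theta,j}+n_j,\qquad
\mathcal H_{\rm MLSL}:\ d_j=h_{\theta,j}Y_j+n_j .
$$

The stellar fields are independent of each other, of the noise and of $\theta$.

A joint fit under $\mathcal H_{\rm SL}$ gives the maximum-likelihood parameters $\hat\theta$ and the residual $r=d-h_{\hat\theta}$. Let $V$ be the tangent space of the template manifold and $Q$ the projector onto $V^\perp$. The limiting distortion of the data is $s=(\hat h_{\theta,j}\xi_j)_j$. We denote the covariance of $Qs$ by $C$, assume $C\ne0$, and write its eigenvalues as $\lambda_1\ge\lambda_2\ge\dots$.

Some formulas below are written with the physical $h$ and $D_\pm$. They depend only on the products $\rho^2D_\pm$, which converge by (S2).

## 3. Residual test

We evaluate the following statistics at $\hat\theta$. The first is

$$
\mathcal L(r)=E_s\exp\!\Big(\langle r,Qs\rangle-\tfrac12\|Qs\|^2\Big). \tag{4}
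$$

The average is over the linear fields of Lemma 1. It uses the single kernel $G$ and requires no further diffraction integral or waveform fit. The other two are quadratic:

$$
W=\langle r,C(1+C)^{-1}r\rangle,\qquad T=\langle r,Cr\rangle .
$$

The statistic $T$ has a simple form. Let $z_j(t)=\langle r_j,h_{\hat\theta,j}e^{i\omega t}\rangle$ be the network matched-filter output of the residual at delay $t$. The amplitude of each image has been fitted, so $z_j(0)=0$. Since $T=E_s\langle r,s\rangle^2$, Eq. (3) gives

$$
\boxed{\,T=\sum_j\left[D_{j+}\int_0^\infty\frac{z_j(t)^2}{t^2}\,dt+D_{j-}\int_0^\infty\frac{z_j(-t)^2}{t^2}\,dt\right].} \tag{5}
$$

No time window has to be chosen. For one minimum image, $T$ is proportional to $\int_0^\infty z^2t^{-2}\,dt$, whatever the shear, stellar density and mass function. Equation (5) is related to the locally optimal tests against a random walk of Nyblom & Mäkeläinen (1983).

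For false-alarm probability $\alpha\in(0,1)$, each threshold is the upper $\alpha$ quantile of the statistic with $r$ replaced by $Qn$. For $W$ and $T$ this is a quantile of a weighted sum of $\chi^2_1$ variables, given by a one-dimensional integral (Imhof 1961). With $c_\alpha$ the threshold for $\mathcal L$, define

$$
\beta_*(\theta)=P\big[\mathcal L(Q(n+s))>c_\alpha\big].
$$

## 4. Results

### 4.1. Optimality for a population of stars and remnants

**Theorem 1.** *Assume (S1)–(S3) and let $\rho\to\infty$.*

**(a)** *Uniformly on compact sets of $\theta$, the test $\mathcal L>c_\alpha$ has false-alarm probability tending to $\alpha$ and efficiency tending to $\beta_*(\theta)$. The tests based on $W$ and $T$ also have limiting false-alarm probability $\alpha$.*

**(b)** *Take any test of the full data whose false-alarm probability is at most $\alpha+o(1)$, uniformly on compact sets of $\theta$. For every source population with a density $\Pi(\theta)$, its average efficiency is at most $\int\beta_*\Pi\,d\theta+o(1)$.*

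**(c)** *For light fields, $\mathcal L$ is an increasing function of $W$. With independent standard normal $x_k$,*

$$
\beta_*=P\Big[\sum_k\lambda_kx_k^2>c\Big],\qquad\text{where}\quad
P\Big[\sum_k\frac{\lambda_k}{1+\lambda_k}x_k^2>c\Big]=\alpha. \tag{6}
$$

*Adding remnants to the fields cannot lower the efficiency of this test.*

**(d)** *For any mass function, replace $s$ by $\epsilon s$ and let $\epsilon\to0$, which corresponds to lowering the SNR at a fixed lens. The efficiency $\beta_T$ of Eq. (5) then satisfies $(\beta_T-\alpha)/(\beta_*-\alpha)\to1$.*

The proof combines Lemma 1 with standard local asymptotic arguments (van der Vaart 1998).

*Proof of (a).* Let the true parameters converge to $\theta$. By Lemma 1, the difference between the data and the true template converges in distribution to $n+s$, or to $n$ under $\mathcal H_{\rm SL}$. Nearest-point projection onto a smooth embedded manifold is continuously differentiable near the manifold, with derivative $1-Q$ on it. Hence $\hat\theta\to\theta$, and $r$ converges in distribution to $Q(n+s)$, or to $Qn$.

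The integrand in Eq. (4) is bounded by $e^{\|r\|^2/2}$, so $\mathcal L$ is jointly continuous in $(\theta,r)$. On $V^\perp$ it is the ratio of the densities of $Q(n+s)$ and $Qn$. It is therefore real analytic, and it is not constant because $C\neq0$.

It follows that the null law of $\mathcal L$ has no atoms and is supported on an interval. Thus $c_\alpha$ is continuous in $\theta$, and both rejection probabilities converge. The sequence of true parameters was arbitrary, which gives uniformity. The same argument applies to $W$ and $T$.

*Proof of (b).* Splitting $\Pi$ if necessary, we work in one coordinate chart. Fix $\theta$ and give the source the parameters $\theta+\delta\theta/\rho$, with $\delta\theta\sim\mathcal N(0,\tau^2I_p)$. Then $d-h_\theta$ converges to $v+n$ or to $v+s+n$, where $v=\delta\theta\cdot\partial_\theta\hat h$ is a nondegenerate Gaussian vector in $V$. The noise convolves these laws with a Gaussian. Their densities therefore converge pointwise and, by Scheffé's lemma, in total variation.

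Let $\varepsilon_\tau(\theta)$ be the total-variation distance between the laws of $v+s+n$ and $v+Qs+n$. For each $s$ they differ by a fixed shift within $V$, while the width of $v$ grows with $\tau$. By dominated convergence, $\varepsilon_\tau\to0$ as $\tau\to\infty$.

In testing $v+n$ against $v+Qs+n$, the component in $V$ has the same law under both hypotheses and is independent of the rest. The likelihood ratio is therefore $\mathcal L$. By the Neyman–Pearson lemma, the efficiency of the given test, averaged over $\delta\theta$, has upper limit at most $\beta_*(\theta)+\varepsilon_\tau(\theta)$.

Integrate against $\Pi$ using the reverse Fatou lemma. The convolution of $\Pi$ with the law of $\delta\theta/\rho$ tends to $\Pi$ in $L^1$. Letting $\tau\to\infty$ proves (b).

*Proof of (c).* For Gaussian $s$, Eq. (4) equals $\det(1+C)^{-1/2}e^{W/2}$. The residual has variance $1$ or $1+\lambda_k$ along the $k$th eigenvector of $C$, which gives Eq. (6).

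Remnants add an independent vector to the centered Gaussian residual. The acceptance region of $W$ is convex and symmetric. By Anderson's (1955) inequality, shifting a centered Gaussian cannot increase the probability of such a region.

*Proof of (d).* Put $x=Qn$, and let $0\le I(x)\le1$ be any test with $EI(x)=\alpha$. The derivatives of $s\mapsto EI(x+Qs)$ up to third order are bounded independently of $I$, since they can be moved onto the Gaussian density. The remainder of the second-order Taylor expansion is thus at most a constant times $\min(\|s\|^2,\|s\|^3)$. Because $Es=0$ and $E\|s\|^2<\infty$,

$$
EI(x+\epsilon Qs)=\alpha+\tfrac12\epsilon^2E\big[I(x)\,(\langle x,Cx\rangle-\mathrm{tr}\,C)\big]+o(\epsilon^2), \tag{7}
$$

uniformly in $I$. At fixed $\alpha$, the coefficient of $\epsilon^2$ is largest when $I$ selects the largest values of $\langle x,Cx\rangle=T$. That largest coefficient is positive. ∎

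If the lens parameters are uncertain, they can be included in the average in Eq. (4). The proofs of (a), (b) and (d) are unchanged, and Eq. (5) then uses the prior means of $D_{j\pm}$. Wrong lens parameters can cost efficiency, but they do not change the limiting false-alarm probability.

### 4.2. Strongly distorted events

We now take long data segments, so that sums over bins become integrals. Let $w_j(f)=4\sum_{\rm det}|h_j|^2/S_n$ be the squared SNR of image $j$ per unit frequency. We assume it is piecewise continuous on a bounded band. The covariance kernel is continuous, so the eigenvalues of $C$ converge in $\ell^1$ and Eq. (6) carries over.

**Theorem 2.** *For light fields, replace $s$ by $\epsilon s$ and let $\epsilon\to\infty$ in Eq. (6). Then*

$$
-\ln(1-\beta_*)\sim\frac\pi4\,\epsilon a,\qquad
a=\sum_j\sqrt{\kappa_{*j}m_{{\rm eff},j}}\,\big(\sqrt{g_{j+}}+\sqrt{g_{j-}}\big)\int_0^\infty\!\sqrt{w_j(f)}\,df. \tag{8}
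$$

*Any test of level $\alpha$ that uses only $K$ real linear projections of the residual has miss probability at least*

$$
(1-\alpha)\prod_{k=1}^K(1+\epsilon^2\lambda_k)^{-1/2}. \tag{9}
$$

*Proof.* We use Weyl's law for operators of negative order (Birman & Solomyak 1977) in the following form. Let $v^{1/2}$ be smooth with compact support. Let $b(t)\ge0$ be smooth and equal to $b_\pm/t^2$ for large $\pm t$. Consider the operator with kernel

$$
\sqrt{v(f)v(f')}\int b(t)\,e^{2\pi i(f-f')t}\,dt .
$$

As $\lambda\to0$, its number of eigenvalues above $\lambda$ is asymptotic to the area of $\{(f,t):v(f)b(t)>\lambda\}$. The eigenvalues are monotone in $v$, so bracketing extends this to piecewise continuous $v$.

Extend $X$ to negative frequencies by $X(-f)=X(f)^*$, and split Eq. (3) into small and large $|t|$ with a smooth cutoff. Small delays give an analytic kernel, whose eigenvalues fall faster than any power. At large delays the terms containing $-1$ have finite rank, and so does the change caused by $Q$. None of these affects the leading asymptotics.

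What remains for each image has $v(f)=w_j(|f|)/2$ and $b_\pm=D_{j\pm}$. The total area is asymptotic to

$$
\lambda^{-1/2}\sqrt2\sum_j\big(\sqrt{D_{j+}}+\sqrt{D_{j-}}\big)\int_0^\infty\sqrt{w_j}\,df=a\lambda^{-1/2}.
$$

Hence $\lambda_k\sim a^2/k^2$.

Put $l_k=\epsilon^2\lambda_k$. Under $\mathcal H_{\rm SL}$, $\ln\mathcal L$ has variance $\frac12\sum l_k^2/(1+l_k)^2=O(\epsilon)$ and mean $-\mathcal D$, where

$$
\mathcal D=\frac12\sum_k\Big[\ln(1+l_k)-\frac{l_k}{1+l_k}\Big]
\sim\frac{\epsilon a}2\int_0^\infty\Big[\ln(1+y^{-2})-\frac1{1+y^2}\Big]dy=\frac\pi4\epsilon a .
$$

By Chebyshev's inequality, every fixed null quantile of $\ln\mathcal L$ is $-\mathcal D+O(\sqrt\epsilon)$. The miss probability is $E_{\rm SL}[\mathcal L\,1_{\mathcal L\le c_\alpha}]$. It is at most $c_\alpha$, and at least $(1-\alpha)/2$ times the lower $(1-\alpha)/2$ quantile of $\mathcal L$. This proves Eq. (8).

Finally, $K$ orthonormal projections have covariance $1$ or $1+\epsilon^2C_K$, where $C_K$ is a compression of $C$. Their density ratio is everywhere at least $\det(1+\epsilon^2C_K)^{-1/2}$. Integrating over the acceptance region and using eigenvalue interlacing gives Eq. (9). ∎

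The optimal miss probability thus falls exponentially with the SNR. Equation (9) falls only as $\epsilon^{-K}$, so a truncated basis with a fixed number of modes cannot remain optimal.

Equation (8) also shows that the mismatch alone does not determine detectability. By Lemma 2, the mean mismatch depends on $g_++g_-$. At equal mean mismatch, a saddle has a larger exponent than a minimum, by the factor $(\sqrt{g_+}+\sqrt{g_-})/\sqrt{g_++g_-}\le\sqrt2$.

### 4.3. Comparison with $\Lambda$ and effect of the time window

After whitening and alignment, we represent $2\ln\Lambda$ as the dot product of $N$ residual samples from one detector with $N$ from another. Here $N$ is about twice the bandwidth times the window length. Thus $2\ln\Lambda=\langle r,Jr\rangle$, where the nonzero eigenvalues of $J$ are $\pm\frac12$, each with multiplicity $N$.

**Theorem 3.** *Let $N'=N-p-3\ge1$. For every mass function, the limiting efficiency $\beta_\Lambda$ at false-alarm probability $\alpha$ satisfies $\beta_\Lambda<\beta_*$ and*

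$$
\beta_\Lambda\le\alpha+\Big(\frac1{\sqrt{8\pi N'}}+\frac1{2\pi N'}\Big)\,\mathrm{tr}\,C. \tag{10}
$$

*Proof.* Condition on $\sigma=Qs$ and put $J'=QJQ$. Each of the two nonzero eigenspaces of $J$ contains a subspace of dimension $M=N-p-1$ that is orthogonal to $V$ and to $\sigma$. On these subspaces $J'=\pm\frac12$. The statistic therefore splits as

$$
U+\langle y,J'y\rangle+2\langle y,J'\sigma\rangle+\langle\sigma,J'\sigma\rangle .
$$

Here $U$ is half the difference of two independent $\chi^2_M$ variables. The vector $y$ is the rest of $Qn$ and is independent of $U$.

The characteristic function of $U$ is $(1+q^2)^{-M/2}$. Fourier inversion and the log-convexity of $\Gamma$ bound its density $p_U$ by

$$
p_U\le\frac{\Gamma((M-1)/2)}{2\sqrt\pi\,\Gamma(M/2)}\le\frac1{\sqrt{2\pi N'}},\qquad |p_U'|\le\frac1{\pi N'} .
$$

The last term of the statistic is at most $\|\sigma\|^2/2$ in size. Removing it changes the rejection probability by at most $\|\sigma\|^2/\sqrt{8\pi N'}$.

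Next, expand the rejection probability in $2\langle y,J'\sigma\rangle$. The zeroth order is $\alpha$, and the first order vanishes under $y\to-y$. The remainder is at most $2\|J'\sigma\|^2/\pi N'\le\|\sigma\|^2/2\pi N'$. Averaging over $\sigma$ gives Eq. (10).

For strictness, note that $\mathcal L$ is convex, so its acceptance region is convex. Since $J'$ has eigenvalues of both signs, there are two interior points of the acceptance region of $\Lambda$ whose midpoint is exterior. The two regions therefore differ on a set of positive measure. Uniqueness in the Neyman–Pearson lemma gives $\beta_\Lambda<\beta_*$. ∎

For a given distortion, $\beta_\Lambda$ thus tends to the false-alarm probability as the window grows. This is consistent with the preference for short windows found by Seo et al. (2025). The optimum $\beta_*$ does not depend on a window.

**A solvable example.** Take one image of any type, with SNR $\rho$ and a whitened spectrum that is flat on $[f_0,f_0+B]$ in each detector. Let the fit include the overall amplitude, phase and time. It may also include constant factors in each detector and any parameters that change only the phase evolution. Define

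$$
Z=\rho^2B\,(D_++D_-).
$$

By Lemma 2, $\mathrm{Re}\,X$ and $\mathrm{Im}\,X$ have Brownian covariance in frequency. On $[0,1]$, standard Brownian motion has mean squared norm $1/6$ after its mean is removed, and $1/15$ after its linear trend is also removed. The mean mismatch MM of the limiting distortion therefore obeys

$$
\mathrm{tr}\,C\le2\rho^2\langle\mathrm{MM}\rangle=\pi^2Z\Big(\frac16+\frac1{15}\Big)=\frac{7\pi^2}{30}Z. \tag{11}
$$

The amplitude modes $h\cos[k\pi(f-f_0)/B]$, $k\ge1$, are orthogonal to $V$. Integration by parts shows that the normalized coefficients of $s$ along them are uncorrelated, with variances $Z/k^2$.

Now reject $\mathcal H_{\rm SL}$ when the squares of the first two normalized residual coefficients sum to more than $2\ln(1/\alpha)$. This test has level $\alpha$ and needs no lens parameters. For light fields, its acceptance region in standardized variables is an ellipse of area $2\pi\ln(1/\alpha)/\sqrt{(1+Z)(1+Z/4)}$. A centered disk of the same area has at least as much Gaussian probability (cf. Okamoto 1960). Hence

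$$
\beta_*\ge\alpha^{1/\sqrt{(1+Z)(1+Z/4)}}. \tag{12}
$$

Table 1 evaluates Eqs. (10)–(12). We use $\alpha=0.023$, corresponding to the $2\sigma$ criterion of Seo et al. We take $N'=400$ as a representative value, roughly a 0.2 s window with 1 kHz of bandwidth.

**Table 1.** Bounds on the limiting efficiency in the flat-spectrum example, for light fields.

| $Z$ | $2\rho^2\langle\mathrm{MM}\rangle$ | Cross-correlation, at most | Optimal test, at least |
|---|---|---|---|
| 2 | 4.6 | 0.071 | 0.168 |
| 4 | 9.2 | 0.119 | 0.303 |
| 8 | 18.4 | 0.215 | 0.483 |
| 16 | 36.8 | 0.406 | 0.664 |

A gain persists for every mass function when the distortion is faint. Apply Eq. (7) to the test that thresholds the absolute value of the first coefficient at $c=2.273$. This shows that, to leading order in $\epsilon$,

$$
\beta_T-\alpha\ge\frac{c\,e^{-c^2/2}}{\sqrt{2\pi}}\,\epsilon^2Z>0.068\,\epsilon^2Z .
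$$

Equations (10) and (11) give $\beta_\Lambda-\alpha<0.024\,\epsilon^2Z$. The excess efficiency of Eq. (5) is therefore at least 2.8 times that of $\Lambda$.

## 5. Discussion

In the regime studied, the residual of an ordinary strong-lensing fit suffices for optimal detection of a stellar field. The bound in Theorem 1(b) covers every function of the data, including full Bayesian analyses, reduced-basis models and neural networks. These methods can at best match Eq. (4). Equation (6) gives a benchmark for them on light fields.

For a low-latency search, Eq. (5) is the natural choice. It needs one matched-filter time series per image and a threshold computed from the fitted template. The statistic $W$ is optimal at every distortion strength for light fields, and $\mathcal L$ is optimal when remnants are included.

The theorems are asymptotic, and we have not bounded their error at a given SNR. Theorem 2 takes the limit of strong distortions after $\rho\to\infty$ and after the long-segment limit. Optimality is not established for order-one distortions, such as those produced very near macrocaustics or by intermediate-mass black holes.

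We have also not analyzed the simulated population of Seo et al. (2025). Table 1 compares the two tests on a common solvable model and is not a revised O4 or O5 forecast.

Finally, we assumed Gaussian noise and a template family that contains the unmicrolensed signal. Precession and eccentricity are covered when they are included in the templates and the template manifold is regular at the source. Glitches and unmodeled waveform errors need separate treatment.

## Appendix A. Linearization of the diffraction integral

Fix $\omega>0$, put $\phi=-\omega\psi$ and $u=e^{i\phi}$, and let $\|\cdot\|_q$ denote the $L^q$ norm over stellar fields.

Both $\phi$ and $u$ are stationary and continuous in mean square. They have spectral representations, for example $u(x)=\int e^{ik\cdot x}\,d\tilde u(k)$. For a bounded function $b$, write $b[u]=\int b(k)\,d\tilde u(k)$. Orthogonality of the spectral increments gives

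$$
\|(b'b)[u]\|_2\le\sup|b'|\;\|b[u]\|_2 ,
$$

and the same holds for $\phi$.

We define Eq. (1) by inserting $e^{-\eta|x|^2}$ and letting $\eta\downarrow0$. For a plane wave $e^{ik\cdot x}$, the Gaussian integral is bounded by $|F_0|$ and tends to $F_0\chi_\omega(k)$. The limit therefore exists in mean square, and

$$
Y-1=u(0)^*\,(\chi_\omega-1)[u].
$$

Put $X_R=i(\chi_\omega-1)[\phi]$. The Fourier transform of $\ell_R$ is $-2\pi/(k^2+R^{-2})$, so $X_R$ is Eq. (2) with $k^2$ replaced by $k^2+R^{-2}$. The function $|\chi_\omega-1|^2/k^4$ is integrable, and $\rho^2n_*\langle m^2\rangle$ is bounded. Plancherel's theorem and dominated convergence give $\rho\|X_R-X\|_2\to0$.

**Increments.** Let $\Delta(x)=\phi(x)-\phi(0)$ and $I_q(x)=\int|\ell_R(z+x)-\ell_R(z)|^q\,d^2z$. The Poisson cumulant formula gives

$$
E\Delta^2=\omega^2n_*\langle m^2\rangle I_2,\qquad
E\Delta^4=3(E\Delta^2)^2+\omega^4n_*\langle m^4\rangle I_4 .
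$$

Splitting the Fourier integral for $I_2$ at a fixed wavenumber gives $I_2=O((1+|x|^2)\ln R)$. Since $0\le K_1(y)\le1/y$,

$$
I_4\le\int\ln^4\frac{|z+x|}{|z|}\,d^2z=\text{const}\times|x|^2 .
$$

By (S1) and (S2), $n_*\langle m^2\rangle=O(\rho^{-2})$ and $n_*\langle m^4\rangle=O(\rho^{-4})$. Hence

$$
\|\Delta(x)\|_4^2=O\big(\rho^{-2}(1+|x|^2)\ln R\big). \tag{A1}
$$

**Smooth multipliers.** Suppose $b(k)=\int e^{ik\cdot x}\,\check b(dx)$, with $b(0)=0$ and $\int(1+|x|^2)|\check b|(dx)<\infty$. Then

$$
u(0)^*b[u]-ib[\phi]=\int\big(e^{i\Delta}-1-i\Delta\big)\,\check b(dx).
$$

Call the $L^2$ norm of this expression $\mathcal E(b)$. By Minkowski's inequality, Eq. (A1) and (S3),

$$
\mathcal E(b)\le\frac12\int\|\Delta(x)\|_4^2\,|\check b|(dx)=o(1/\rho). \tag{A2}
$$

**The Fresnel multiplier.** For fixed $\delta>0$, write

$$
\chi_\omega-1=b_1+(\chi_\omega-1)b_2,\qquad
b_1=(\chi_\omega-1)e^{-\delta k^2},\qquad b_2=1-e^{-\delta k^2}.
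$$

Equation (A2) applies to both $b_1$ and $b_2$. Using $|\chi_\omega-1|\le2$ and $|u(0)|=1$,

$$
\begin{aligned}
\|Y-1-X_R\|_2&\le\mathcal E(b_1)+2\|b_2[u]\|_2+2\|b_2[\phi]\|_2\\
&\le\mathcal E(b_1)+2\mathcal E(b_2)+4\|b_2[\phi]\|_2 .
\end{aligned}
$$

The last term satisfies

$$
\|b_2[\phi]\|_2^2\le\omega^2n_*\langle m^2\rangle\int\big(1-e^{-\delta k^2}\big)^2\frac{d^2k}{k^4}
=2\pi\ln2\;\omega^2n_*\langle m^2\rangle\,\delta .
$$

Thus $\limsup\rho\|Y-1-X_R\|_2=O(\sqrt\delta)$. Letting $\delta\to0$ proves the first claim of Lemma 1.

**Limit law.** Let $H(z)$ be a real linear combination of the real and imaginary parts of $G(\omega,z)$ at finitely many frequencies. Then $H\in L^2(d^2z)$. The corresponding combination of $\rho X$ has log-characteristic function

$$
\int\nu_\rho(d\zeta)\int\frac{e^{i\zeta H(z)}-1-i\zeta H(z)}{\zeta^2}\,d^2z .
$$

The inner integrand is bounded by $H^2/2$. The inner integral is therefore bounded and continuous in $\zeta$, with value $-\frac12\int H^2d^2z$ at zero. By (S2) we may replace $\nu_\rho$ by $\nu$ in the limit, which gives the law stated in Lemma 1. The variances $\nu_\rho([0,\infty))\int H^2d^2z$ converge as well. ∎

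## Appendix B. Second moments

Equation (2) and Plancherel's theorem give

$$
E\,X(\omega)X(\omega')^*=n_*\langle m^2\rangle\,\omega\omega'\int(\chi_\omega-1)(\chi_{\omega'}^*-1)\frac{d^2k}{k^4}.
$$

In the direction $\vartheta$, put $b=e_\vartheta\cdot A^{-1}e_\vartheta$ and substitute $t=k^2|b|/2\omega\omega'$. Then

$$
\omega\omega'\frac{d^2k}{k^4}=\frac{|b|\,d\vartheta\,dt}{4t^2},\qquad
\chi_\omega=e^{\mp i\omega't},\qquad \chi^*_{\omega'}=e^{\pm i\omega t},
$$

where $\pm$ is the sign of $b$. Since $D_\pm=\frac\pi2n_*\langle m^2\rangle g_\pm$,

$$
E\,X(\omega)X(\omega')^*=\sum_\pm D_\pm\int_0^\infty(e^{\pm i\omega t}-1)(e^{\mp i\omega't}-1)\frac{dt}{t^2}.
$$

The same substitution gives

$$
E\,X(\omega)X(\omega')=-\sum_\pm D_\pm\int_0^\infty(e^{\mp i\omega t}-1)(e^{\mp i\omega't}-1)\frac{dt}{t^2}.
$$

The identity $\int_0^\infty(1-\cos qt)\,t^{-2}dt=\pi|q|/2$ shows that each integral in the last line is purely imaginary. Changing its sign is therefore the same as conjugating it, and both moments agree with Eq. (3).

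The same identity gives

$$
\int_0^\infty\frac{(\cos\omega t-1)(\cos\omega't-1)}{t^2}\,dt=\int_0^\infty\frac{\sin\omega t\,\sin\omega't}{t^2}\,dt=\frac\pi2\min(\omega,\omega'),
$$

which is the last claim of Lemma 2. ∎
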